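\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
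\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title{Special values of $L$-functions in dimension $1$ via representable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of A.~Morin's formula for the vanishing order and the special value at $s=0$ of the $L$-function of a $\ZZ$-constructible sheaf on a regular arithmetic scheme $U$ of dimension $1$. The sheaves represented by affine étale $U$-schemes span the Grothendieck group of $\ZZ$-constructible sheaves up to torsion, and for them the formula is the class number formula for $S$-integers. No other case has to be computed, the base scheme never changes, and no functoriality of Weil-étale cohomology is needed. The sign comes from the functional equation. Number fields and function fields are treated together.
\end{abstract}

\tableofcontents

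\section{Introduction}

In \cite{Lic09}, Lichtenbaum proposed to read special values of zeta functions at $s=0$ as Euler characteristics of Weil-étale cohomology. Tran \cite{Tra16} proved such a formula, up to sign, for the Artin $L$-function of a Galois lattice over a number field, with techniques that he attributes to Bienenfeld and Lichtenbaum. Geisser and Suzuki \cite{GS20} treated $\ZZ$-constructible sheaves on a smooth proper curve over a finite field. Building on the complexes of \cite{Mor14,FM18}, A.~Morin \cite{Mor21} then obtained the formula for every $\ZZ$-constructible sheaf on a regular arithmetic scheme of dimension $1$.

These proofs use Artin induction, as Ono did for tori \cite{Ono61}, to move the problem to other schemes. In \cite{Mor21} this requires the regulator pairing and the Euler characteristic to be compatible with finite morphisms, open immersions and closed points. Four cases are then computed: constructible sheaves, sheaves on a point, $\ZZ$ on a ring of $S$-integers, and $\ZZ$ on a proper curve. Multiplicativity is deduced from the functoriality of the Weil-étale complex, through determinant functors on triangulated categories. Following a remark of Chen, Morin later observed \cite{Mor23} that a theorem of Swan \cite{Swa63} reduces the constructible case to the case of a point, which removes Tate's Euler characteristic formula from the argument.

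In this paper, we prove Morin's theorem with a single computation and without changing the base. Let $K$ be a global field, and let $U$ be a non-empty open subscheme of $\Spec(\mathcal O_K)$ or of the smooth proper curve with function field $K$; these are the schemes considered in \cite{Mor21}. We call a $U$-scheme $V$ \emph{basic} if it is non-empty, connected, affine and étale over $U$. We write $\ZZ_V$ for the free abelian sheaf that it represents. In section \ref{devissage} we prove:

\begin{introthm}\label{thmA}
Let $\delta$ be a real-valued function on $\ZZ$-constructible sheaves on $U$ which is additive in short exact sequences. If $\delta(\ZZ_V)=0$ for every basic $V$, then $\delta=0$.
\end{introthm}

In section \ref{regulator} we recall the regulator pairings
\[
H^i_c(U,F)\times\Ext^{1-i}_U(F,\GG_m)\to\RR,\qquad i=0,1,
\]
and we identify them for $F=\ZZ_V$ with the logarithmic embedding of the units of $V$. Every $\ZZ$-constructible sheaf is a quotient of a finite sum of sheaves $\ZZ_V$, so a diagram chase gives the first assertion below. The second is proved in section \ref{multiplicativity} by comparing two long exact sequences. We write $[A]$ for the cardinality of $A$.

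\begin{introthm}\label{thmB}
Let $F$ be a $\ZZ$-constructible sheaf on $U$.
\begin{enumerate}[label=\alph*.]
\item The four groups above are finitely generated, and both pairings are perfect over $\RR$.
\item Let $R_0(F)$ and $R_1(F)$ be the absolute values of their determinants in bases modulo torsion. Put
\begin{align*}
E(F)&=\rank\Hom_U(F,\GG_m)-\rank\Ext^1_U(F,\GG_m),\\
\chi(F)&=\frac{[H^0_c(U,F)_{tor}]\,[\Ext^1_U(F,\GG_m)_{tor}]}{[H^1_c(U,F)_{tor}]\,[\Hom_U(F,\GG_m)_{tor}]}\cdot\frac{R_1(F)}{R_0(F)}.
\end{align*}
Then $E$ is additive and $\chi$ is multiplicative in all short exact sequences.
\end{enumerate}
\end{introthm}

The rank $E_U(F)$ and the Euler characteristic $\chi_U(F)$ of \cite{Mor21} are defined through a Weil-étale complex. We recall the definition in section \ref{weil} and check that it yields $E(F)$ and $\chi(F)$. Let
\[
L_U(F,s)=\prod_{v}\det\bigl(1-N(v)^{-s}\mathrm{Frob}_v\mid F_{\bar v}\otimes\CC\bigr)^{-1},
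\]
where $v$ runs over the closed points of $U$, $N(v)$ is the order of the residue field and $F_{\bar v}$ is the geometric stalk. Write $L^*_U(F,0)s^{r_U(F)}$ for its leading term at $s=0$, and $F(K)$ for the Galois invariants of the generic stalk. The main theorem is:

\begin{introthm}[Special value formula, \cite{Mor21}]\label{thmC}
For every $\ZZ$-constructible sheaf $F$ on $U$, we have $r_U(F)=E_U(F)$ and
\[
L^*_U(F,0)=(-1)^{\rank F(K)}\chi_U(F).
\]
\end{introthm}

For the order and the absolute value, the arithmetic inputs are Artin-Verdier duality, which already enters the definition of $\chi_U$, and the classical theorems on class groups, units and zeta functions of rings of $S$-integers. The sign needs a separate argument, since Artin induction only controls a power of $L^*_U(F,0)$. We read it off the functional equation, as \cite{GS20} does for curves. This uses the theorem of Fröhlich and Queyrut on root numbers \cite{FQ73}, whose proof we recall in the appendix. The remark ending section \ref{special} explains why such an input is needed.

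Besides Theorem \ref{thmC}, the statement of Theorem \ref{thmB} is also in \cite{Mor21}. We use no result of that paper, but we borrow two ideas from it. Lemma \ref{presentation} extends its description of $H^1_c(U,\GG_m)$, and the comparison of long exact sequences appears there for the open-closed decomposition of a sheaf, in the proof of the explicit formula for $\chi_U$. The algebraic core of Theorem \ref{thmA} is Swan's theorem, which we reprove; its relevance here is the observation of Chen and Morin mentioned above.

\section{\'Etale cohomology and representable sheaves}

\subsection{Cohomology with compact support}

Let $U_0$ be the set of closed points of $U$, let $S$ be the set of the remaining places of $K$, and let $g:\Spec(K)\to U$ be the generic point. Extend each place $v$ to $K^{sep}$. This gives inertia and decomposition groups $I_v\subset D_v\subset G_K=\Gal(K^{sep}/K)$. Let $K_v$ be the fixed field of $D_v$, with absolute value $|\cdot|_v$ normalized as in the product formula. For an abelian group $A$, put $A_\RR=A\otimes\RR$, $A_\QQ=A\otimes\QQ$ and $A^D=\Hom(A,\QQ/\ZZ)$.

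For an étale sheaf $F$ on $U$ with generic stalk $M$, set
\[
R\Gamma_c(U,F)=\fib\Bigl(R\Gamma(U,F)\to\bigoplus_{v\in S}R\Gamma(D_v,M)\Bigr).
\]
The same formula defines a triangulated functor on $D^+(U_{et})$. As $U$ is fixed, we abbreviate
\[
H^i_c(F)=H^i_c(U,F),\qquad \Ext^i(F)=\Ext^i_U(F,\GG_m).
\]
If $M=0$, then sections of $F$ have finite support, so $F$ is a direct sum of skyscraper sheaves.

A sheaf is \emph{$\ZZ$-constructible} if its stalks are finitely generated and it becomes constant on a finite étale cover of a dense open subscheme. It is \emph{constructible} if moreover its stalks are finite. Both classes are stable under subquotients.

\begin{thm}[Artin-Verdier duality, {\cite[II.3.1]{ADT}}]\label{AV}
Let $F$ be $\ZZ$-constructible.
\begin{enumerate}[label=\alph*.]
\item The group $\Ext^i(F)$ is finitely generated for $i=0,1$, and torsion for $i\geq2$.
\item For $i=0,1$, the Yoneda pairing with values in $H^3_c(\GG_m)=\QQ/\ZZ$ induces an isomorphism $H^{3-i}_c(F)\simeq\Ext^i(F)^D$, natural in $F$.
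\item If $F$ is constructible, then $H^i_c(F)=0$ for $i\geq4$.
\end{enumerate}
\end{thm}

\begin{rmk}
Milne uses Tate cohomology at the archimedean places, which does not affect $H^i_c$ for $i\geq2$. He states b.\ after applying $(-)^D$; this is equivalent, since that functor is exact and faithful.
\end{rmk}

\subsection{Dévissage through representable sheaves}\label{devissage}

Let $V$ be basic. Then $V=\Spec(\mathcal O_{L,T})$, where $L/K$ is finite separable and $T$ is a finite non-empty set of places of $L$ containing the archimedean ones. The stalk of $\ZZ_V$ at a geometric point of $U$ is the free abelian group on the lifts of this point to $V$, and $\ZZ_V$ is $\ZZ$-constructible. By definition $\Hom_U(\ZZ_V,F)=F(V)$, hence
\begin{equation}\label{yoneda}
\Ext^0(\ZZ_V)=\mathcal O_{L,T}^\times,\qquad \Ext^1(\ZZ_V)=\Pic(V).
\end{equation}

\begin{lem}\label{quotient}
Every $\ZZ$-constructible sheaf $F$ is a quotient of a finite direct sum of sheaves $\ZZ_V$ with $V$ basic.
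\end{lem}

\begin{proof}
Choose a dense affine open $W\subset U$ and a connected finite étale cover of $W$ on which $F$ is constant. Finitely many sections over this cover generate all the stalks over $W$. There remain finitely many points. The stalk at each of them is generated by finitely many germs, and every germ is defined on a basic scheme.
\end{proof}

We will use two facts on a finite group $G$.
\begin{itemize}
\item \emph{Artin induction} \cite[13.1, Thm.~30]{Ser77}. For a finitely generated $\ZZ[G]$-module $M$, there are $n\geq1$ and finite sums $P,P'$ of modules $\ZZ[G/C]$, with $C$ cyclic, such that $(M^n\oplus P)_\QQ\simeq P'_\QQ$.
\item \emph{Brauer-Nesbitt} \cite[15.2, Thm.~32]{Ser77}. The reductions modulo $p$ of two $G$-stable lattices in the same rational representation have the same composition factors.
\end{itemize}

\begin{lem}[Swan]\label{swan}
Let $\delta$ be a real-valued additive function on finitely generated $\ZZ[G]$-modules. If $\delta(\ZZ[G/H])=0$ for every subgroup $H$, then $\delta=0$.
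\end{lem}

\begin{proof}
We first show that \emph{every} real-valued additive function $\delta$ vanishes on finite modules. It suffices to treat a simple module $N$. If $G$ is cyclic, then $N=R/\mathfrak p$, where $R=\ZZ[\zeta]$ is a cyclotomic quotient of $\ZZ[G]$ and $\mathfrak p$ is a maximal ideal. Let $h$ be the class number of $R$. Then $\mathfrak p^h\simeq R$, so
\[
h\,\delta(N)=\delta(R/\mathfrak p^h)=\delta(R)-\delta(\mathfrak p^h)=0.
\]
For general $G$, let $p$ be the prime killing $N$, and take $n,P,P'$ as above for $M=\ZZ$. The function $X\mapsto\delta(X\otimes N)$ is additive on finite $\FF_p[G]$-modules, so Brauer-Nesbitt gives
\[
n\,\delta(N)=\delta(P'\otimes N)-\delta(P\otimes N).
\]
Since $\ZZ[G/C]\otimes N\simeq\ind_C^GN$, the right side vanishes by the cyclic case applied to $\delta\circ\ind_C^G$.

Now let $M$ be arbitrary. Clearing denominators in Artin induction gives a map $M^n\oplus P\to P'$ with finite kernel and cokernel. Hence $n\,\delta(M)=\delta(P')-\delta(P)=0$.
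\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $F$ be $\ZZ$-constructible, and choose $W$ as in Lemma \ref{quotient}. By the open-closed decomposition, $\delta(F)$ is the sum of the $\delta(\iota_!\iota^*F)$, where $\iota:Z\to U$ is the inclusion of $W$ or of a point of $U\smallsetminus W$. Fix $Z$, and a connected finite Galois cover $Z'\to Z$, with group $G$, on which $\iota^*F$ is constant. Finitely generated $\ZZ[G]$-modules define sheaves on $Z$, among them $\iota^*F$, and $\delta\circ\iota_!$ is additive on them. The module $\ZZ[G/H]$ defines the sheaf $\ZZ_Y$ represented by $Y=Z'/H$. By Lemma \ref{swan}, it is enough to show that $\delta(\iota_!\ZZ_Y)=0$.

If $Z=W$, then $Y$ is basic and $\iota_!\ZZ_Y$ is the sheaf that it represents on $U$, so this is the hypothesis.

If $Z$ is a point, then $Y$ is a closed point of some basic $V$. Indeed, let $\Spec(A)$ be an affine neighbourhood of $Z$. Let $f\in A[t]$ be a monic lift of the minimal polynomial of a generator of the field extension $Y/Z$. Take for $V$ the component of $\Spec\bigl((A[t]/f)[1/f']\bigr)$ that contains $Y$. Then $V\smallsetminus Y$ is basic too, and we conclude with the sequence
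\[
0\to\ZZ_{V\smallsetminus Y}\to\ZZ_V\to\iota_!\ZZ_Y\to0,
\]
which is exact on stalks.
\end{proof}

\section{The regulator pairing}\label{regulator}

\subsection{Construction}

The following lemma computes $H^1_c$ for both $\GG_m$ and $\ZZ_V$. Recall that the stalk of $g_*M$ at $v\in U_0$ is $M^{I_v}$.

\begin{lem}\label{presentation}
Let $F$ be a sheaf with generic stalk $M$, such that $F\to g_*M$ is injective and $H^1(G_K,M)=0$. Put
\[
C_v(F)=M^{D_v}\ \text{ for }v\in S,\qquad C_v(F)=(M^{I_v}/F_{\bar v})^{D_v}\ \text{ for }v\in U_0.
\]
There is an exact sequence, natural in $F$,
\[
0\to H^0_c(F)\to M^{G_K}\xrightarrow{\ \mathrm{diag}\ }\bigoplus_{v\in S\cup U_0}C_v(F)\to H^1_c(F)\to0.
\]
\end{lem}

\begin{proof}
The sheaf $Q=g_*M/F$ has zero generic stalk, so $H^0(U,Q)=\bigoplus_{v\in U_0}C_v(F)$. Replacing $F$ by its resolution $[g_*M\to Q]$ in the definition of $R\Gamma_c$ gives
\[
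R\Gamma_c(U,F)=\fib\Bigl(R\Gamma(U,g_*M)\to R\Gamma(U,Q)\oplus\bigoplus_{v\in S}R\Gamma(D_v,M)\Bigr).
\]
Take cohomology. The group $H^1(U,g_*M)$ is zero, because it embeds in $H^1(G_K,M)$ by the Leray spectral sequence.
\end{proof}

For such a sheaf and any place $v$, let $\partial_v$ be the composite $M^{D_v}\to C_v(F)\to H^1_c(F)$. It is natural in $F$.

The lemma applies to $\GG_m$ by Hilbert's Theorem 90. Here $C_v(\GG_m)$ is $K_v^\times$ for $v\in S$, and the value group of $K_v$ for $v\in U_0$. By the product formula, there is a unique homomorphism
\[
\tr:H^1_c(\GG_m)\to\RR\qquad\text{such that }\ \tr\circ\,\partial_v=\log|\cdot|_v\ \text{ for all }v.
\]

\begin{defi}[\cite{Mor21}]
Let $F$ be a sheaf and $i\in\{0,1\}$. View an element $\phi$ of $\Ext^{1-i}(F)$ as a morphism $F\to\GG_m[1-i]$. The regulator pairing is
\[
H^i_c(F)\times\Ext^{1-i}(F)\to\RR,\qquad\langle a,\phi\rangle=\tr(\phi_*a).
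\]
\end{defi}

\subsection{Case of a representable sheaf}

\begin{prop}\label{basic}
Let $V=\Spec(\mathcal O_{L,T})$ be basic. Then $H^0_c(\ZZ_V)=0$, and $H^1_c(\ZZ_V)$ is generated by classes $e_w$, for $w\in T$, with the single relation $\sum_w e_w=0$. For $u\in\mathcal O_{L,T}^\times$ we have $\langle e_w,u\rangle=\log|u|_w$.
\end{prop}

\begin{proof}
The generic stalk of $\ZZ_V$ is $M=\ZZ[\Sigma]$, where $\Sigma=\Hom_K(L,K^{sep})$. Shapiro's lemma gives $H^1(G_K,M)=H^1(G_L,\ZZ)=0$. For a place $v$ of $K$, the $D_v$-orbits $\Sigma_w\subset\Sigma$ correspond to the places $w$ of $L$ above $v$. The orbit sums $s_w=\sum_{\sigma\in\Sigma_w}\sigma$ form a basis of $M^{D_v}$.

The stalk of $\ZZ_V$ at $v\in U_0$ is the direct summand $\bigoplus_{w|v,\ w\notin T}\ZZ[\Sigma_w]$ of $M$. So Lemma \ref{presentation} applies, and for every place $v$ the group $C_v(\ZZ_V)$ is free on the $s_w$ with $w|v$ and $w\in T$. The generator $\sum_{\sigma\in\Sigma}\sigma$ of $M^{G_K}$ maps to $\sum_{w\in T}s_w$, which is non-zero since $T\neq\emptyset$. This proves the first two claims, with $e_w=\partial_v(s_w)$.

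The morphism $\ZZ_V\to\GG_m$ defined by $u$ is $\sigma\mapsto\sigma(u)$ on generic stalks. It sends $s_w$ to $\prod_{\sigma\in\Sigma_w}\sigma(u)=N_{L_w/K_v}(u)$. By naturality of $\partial_v$,
\[
\langle e_w,u\rangle=\log|N_{L_w/K_v}(u)|_v=\log|u|_w.\qedhere
\]
\end{proof}

By \eqref{yoneda}, the finiteness of $\Pic(V)$ and Dirichlet's theorem on $T$-units, Theorem \ref{thmB}.a therefore holds for $\ZZ_V$. The $e_w$, with one of them omitted, form a basis of $H^1_c(\ZZ_V)$. So $R_1(\ZZ_V)$ is the usual regulator $R_V$ of $\mathcal O_{L,T}^\times$. With $\omega_L$ the number of roots of unity in $L$, we get
\begin{equation}\label{chi_basic}
E(\ZZ_V)=[T]-1,\qquad\chi(\ZZ_V)=\frac{[\Pic(V)]\,R_V}{\omega_L}.
\end{equation}

\subsection{Perfectness over \texorpdfstring{$\RR$}{R}}

Let $0\to F'\to F\to F''\to0$ be an exact sequence of $\ZZ$-constructible sheaves. Put
\[
I=\ker\bigl(H^2_c(F')\to H^2_c(F)\bigr),\qquad J=\coker\bigl(\Ext^1(F)\to\Ext^1(F')\bigr).
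\]
By Theorem \ref{AV}.a, $J$ is a finitely generated subgroup of the torsion group $\Ext^2(F'')$. By Theorem \ref{AV}.b, $I\simeq J^D$. Thus
\begin{equation}\label{IJ}
[I]=[J]<\infty.
\end{equation}
The two rows below, extended by zeros, are exact:
\begin{equation}\label{rows}
\setlength{\arraycolsep}{1.5pt}
\begin{array}{ccccccccccccccc}
0&\to&H^0_c(F')&\to&H^0_c(F)&\to&H^0_c(F'')&\to&H^1_c(F')&\to&H^1_c(F)&\to&H^1_c(F'')&\to&I\\[3pt]
J&\leftarrow&\Ext^1(F')&\leftarrow&\Ext^1(F)&\leftarrow&\Ext^1(F'')&\leftarrow&\Ext^0(F')&\leftarrow&\Ext^0(F)&\leftarrow&\Ext^0(F'')&\leftarrow&0.
\end{array}
\end{equation}
The six inner columns carry regulator pairings, and we give the outer two the zero pairing. Arrows lying above one another are adjoint up to sign. For the inner ones, this is because both are induced by the same morphism $F'\to F$, $F\to F''$ or $F''\to F'[1]$.

\begin{proof}[Proof of Theorem \ref{thmB}.a]
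By Lemma \ref{quotient}, there is an exact sequence $0\to F'\to P\to F\to0$ with $P$ a finite sum of sheaves $\ZZ_V$. We apply \eqref{rows} to it. The map $H^1_c(P)\to H^1_c(F)$ has finite cokernel, so $H^1_c(F)$ is finitely generated, for every $F$. Since $H^0_c(P)=0$, the group $H^0_c(F)$ embeds in $H^1_c(F')$ and is finitely generated too. For the $\Ext$ groups this is Theorem \ref{AV}.a.

Write $A^\vee=\Hom(A,\RR)$. As $\Ext^1(P)$ is finite, the pairings give a diagram with exact rows, commutative up to sign:
\[
\begin{tikzcd}[column sep=small]
0\rar&\Ext^0(F)_\RR\rar\dar{\theta^0_F}&\Ext^0(P)_\RR\rar\dar{\simeq}&\Ext^0(F')_\RR\rar\dar{\theta^0_{F'}}&\Ext^1(F)_\RR\rar\dar{\theta^1_F}&0\\
0\rar&H^1_c(F)^\vee\rar&H^1_c(P)^\vee\rar&H^1_c(F')^\vee\rar&H^0_c(F)^\vee\rar&0.
\end{tikzcd}
\]
It shows that $\theta^0_F$ is injective for every $F$. In particular $\theta^0_{F'}$ is injective, which makes $\theta^0_F$ bijective for every $F$. In particular $\theta^0_{F'}$ is bijective, and hence so is $\theta^1_F$.
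\end{proof}

\section{The Weil-étale Euler characteristic}

\subsection{Multiplicativity}\label{multiplicativity}

Let $A\times B\to\RR$ be a pairing of finitely generated abelian groups which is perfect over $\RR$. Choose maximal independent families $(a_i)$ in $A$ and $(b_j)$ in $B$. The \emph{discriminant}
\[
d(A,B)=\frac{|\det\langle a_i,b_j\rangle|}{[A:\sum\ZZ a_i]\,[B:\sum\ZZ b_j]}
\]
does not depend on them. Taking bases modulo torsion shows that
\[
\chi(F)=\frac{d\bigl(H^1_c(F),\Ext^0(F)\bigr)}{d\bigl(H^0_c(F),\Ext^1(F)\bigr)}.
\]
The next lemma is standard; compare the appendices of \cite{Tra16,Mor21}.

\begin{lem}\label{discriminant}
Let $0\to A_1\to\cdots\to A_n\to0$ and $0\leftarrow B_1\leftarrow\cdots\leftarrow B_n\leftarrow0$ be exact, with pairings $A_k\times B_k\to\RR$ as above. Suppose that the maps $u_k:A_k\to A_{k+1}$ and $u_k^*:B_{k+1}\to B_k$ are adjoint up to sign. Then $\prod_kd(A_k,B_k)^{(-1)^k}=1$.
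\end{lem}

\begin{proof}
Let $A'_k$ and $B'_k$ be the images of $u_k$ and $u_k^*$, paired by $(u_ka,u_k^*b)\mapsto\langle u_ka,b\rangle$. Over $\RR$ this is the perfect duality between the image of a linear map and that of its transpose. Let $d_k$ be its discriminant, so that $d_0=d_n=1$. In the exact sequences
\[
0\to A'_{k-1}\to A_k\to A'_k\to0,\qquad0\to B'_k\to B_k\to B'_{k-1}\to0,
\]
the two subgroups are orthogonal. In each middle term, take a family made of a family in the subgroup and a lift of a family in the quotient. The indices multiply and the matrix of the pairing is block triangular. Thus $d(A_k,B_k)=d_{k-1}d_k$, and the product telescopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}.b]
Taking ranks in the lower row of \eqref{rows} shows that $E$ is additive. Lemma \ref{discriminant}, applied to the eight columns of \eqref{rows}, gives
\[
\frac{[J]}{[I]}\cdot\frac{\chi(F)}{\chi(F')\chi(F'')}=1,
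\]
and we conclude by \eqref{IJ}.
\end{proof}

\subsection{Comparison with the Weil-étale complex}\label{weil}

This subsection only serves to match $E$ and $\chi$ with the definitions of \cite{Mor21}. Let $F$ be $\ZZ$-constructible, with generic stalk $M$.

\begin{lem}\label{vanishing}
The group $H^i_c(F)$ is torsion for $i\geq2$ and zero for $i\geq4$.
\end{lem}

\begin{proof}
Higher Galois cohomology is torsion. Hence $g_*M_\QQ$ is acyclic on $U$, and so are the kernel and cokernel of $F\otimes\QQ\to g_*M_\QQ$, which are sums of skyscraper sheaves. So for $i\geq2$ the groups $H^i(U,F)$ and $H^{i-1}(D_v,M)$ are torsion, and therefore so is $H^i_c(F)$.

Let $i\geq4$. By Theorem \ref{AV}.c we may assume that $F$ is torsion-free. For $n\geq1$, the map $H^{i-1}_c(F)\to H^{i-1}_c(F/n)$ is onto: its target is zero if $i>4$, and it is dual to the injection $\Ext^0(F/n)\to\Ext^0(F)$ if $i=4$. Thus $H^i_c(F)$ has no $n$-torsion.
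\end{proof}

Put $\mathcal D_F=R\Hom(R\Hom_U(F,\GG_m),\QQ[-3])$. Its cohomology groups $\Hom(\Ext^{3-i}(F),\QQ)$ vanish for $i\neq2,3$. Let $\beta:\mathcal D_F\to R\Gamma_c(U,F)$ be a morphism in $D(\ZZ)$ which induces, for $i=2,3$, the maps
\begin{equation}\label{beta}
\Hom(\Ext^{3-i}(F),\QQ)\to\Ext^{3-i}(F)^D\simeq H^i_c(F).
\end{equation}
There is such a morphism, since every object of $D(\ZZ)$ is the sum of its shifted cohomology groups. Let $\mathcal W$ be its cone.

For $A$ finitely generated, the map $\Hom(A,\QQ)\to A^D$ has kernel $\Hom(A,\ZZ)$ and cokernel $(A_{tor})^D$. Hence $\mathcal W$ is a perfect complex, whose only cohomology groups are given by
\begin{equation}\label{HW}
\begin{gathered}
H^0(\mathcal W)=H^0_c(F),\qquad H^3(\mathcal W)=(\Ext^0(F)_{tor})^D,\\
0\to H^1_c(F)\to H^1(\mathcal W)\to\Hom(\Ext^1(F),\ZZ)\to0,\\
0\to(\Ext^1(F)_{tor})^D\to H^2(\mathcal W)\to\Hom(\Ext^0(F),\ZZ)\to0.
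\end{gathered}
\end{equation}
By Theorem \ref{thmB}.a, the regulator pairing identifies $H^i_c(F)_\RR$ with $H^{i+2}(\mathcal D_F)_\RR$ for all $i$. Together with \eqref{HW}, this gives a trivialization\footnote{In \cite{Mor21} the first isomorphism is described by splitting the defining triangle over $\RR$. Any splitting induces the same isomorphism of determinants.}
\[
\lambda:{\det}_\RR\mathcal W_\RR\simeq{\det}_\RR R\Gamma_c(U,F)_\RR\otimes({\det}_\RR\mathcal D_{F,\RR})^{-1}\simeq\RR.
\]

Morin calls $F$ \emph{big} if $\Ext^1(F)$ is finite, and \emph{tiny} if $H^1_c(F)$ is finite. For such $F$, his Weil-étale complex $R\Gamma_{W,c}(U,F)$ is by construction a cone $\mathcal W$ as above. We will not need its uniqueness.

\begin{defi}[\cite{Mor21}]
If $F$ is big or tiny, the integer $E_U(F)$ and the real number $\chi_U(F)>0$ are given by
\[
E_U(F)=\sum_i(-1)^i\,i\,\rank H^i(\mathcal W),\qquad\lambda({\det}_\ZZ\mathcal W)=\chi_U(F)^{-1}\ZZ.
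\]
In general, write $F$ as an extension of a tiny sheaf $F''$ by a big subsheaf $F'$, and set $E_U(F)=E_U(F')+E_U(F'')$ and $\chi_U(F)=\chi_U(F')\chi_U(F'')$.
\end{defi}

Such an extension exists. Take $F'=j_!j^*F$, where $j$ is the inclusion of a dense open subscheme, different from $U$, on which $F$ is locally constant. Then $H^0_c(F')=0$ and $H^1_c(F'')$ is torsion, so Theorem \ref{thmB}.a shows that $F'$ is big and $F''$ is tiny.

\begin{prop}\label{comparison}
For all choices, $E_U(F)=E(F)$ and $\chi_U(F)=\chi(F)$.
\end{prop}

\begin{proof}
By Theorem \ref{thmB}.b we may assume that $F$ is big or tiny. From \eqref{HW} and Theorem \ref{thmB}.a,
\[
E_U(F)=-\rank H^1_c(F)-\rank\Ext^1(F)+2\rank\Ext^0(F)=E(F).
\]
For a finitely generated group $A$, the lattice $\det_\ZZ A\subset\det_\RR A_\RR$ is generated by $[A_{tor}]^{-1}$ times the wedge of a basis modulo torsion. Let $a_i$ and $b_i$ be such wedges for $H^i_c(F)$ and $\Hom(\Ext^{1-i}(F),\ZZ)$. By \eqref{HW}, $\det_\ZZ\mathcal W=\bigotimes_i(\det_\ZZ H^i(\mathcal W))^{(-1)^i}$ is generated by
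\[
\frac{[H^1_c(F)_{tor}]\,[\Ext^0(F)_{tor}]}{[H^0_c(F)_{tor}]\,[\Ext^1(F)_{tor}]}\cdot a_0\otimes(a_1\otimes b_0)^{-1}\otimes b_1.
\]
The regulator sends $a_i$ to $\pm R_i(F)\,b_i$. So $\lambda$ sends this generator to $\pm\chi(F)^{-1}$.
\end{proof}

\subsection{The special value theorem}\label{special}

We use the following classical results on zeta and $L$-functions.
\begin{itemize}
\item \emph{The class number formula} (\cite[I.2.2]{Tat84}, and \cite[Ch.~14]{Ros02} for function fields). For $V=\Spec(\mathcal O_{L,T})$ as above, the leading term of $\zeta_V(s)$ at $s=0$ is
\begin{equation}\label{cnf}
-\frac{[\Pic(V)]\,R_V}{\omega_L}\,s^{[T]-1}.
\end{equation}
\item \emph{Artin-Brauer} (\cite[Ch.~0]{Tat84}, \cite{Tat77}). Let $\rho$ be a representation of $G_K$ with finite image. Its completed Artin $L$-function $\Lambda(\rho,s)$ is meromorphic and has order $-\dim\rho^{G_K}$ at $s=1$. It satisfies $\Lambda(\rho,s)=\varepsilon(\rho)\Lambda(\bar\rho,1-s)$ for a constant $\varepsilon(\rho)$, the root number.
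\item \emph{Fröhlich-Queyrut} (\cite{FQ73}; see the appendix). If $\rho$ is realizable over $\RR$, then $\varepsilon(\rho)=1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $M$ be the generic stalk of $F$, and put $\rho=M_\RR$. Up to finitely many Euler factors, $L_U(F,s)$ is the Artin $L$-function of $\rho$, so it is meromorphic. It is multiplicative in short exact sequences, since each Euler factor is.

\medskip\noindent\textbf{The order and the absolute value.}
By Theorem \ref{thmB}.b, the functions
\[
F\mapsto r_U(F)-E(F),\qquad F\mapsto\log|L^*_U(F,0)|-\log\chi(F)
\]
are additive. Let $V$ be basic and $v\in U_0$. Frobenius permutes the basis of $(\ZZ_V)_{\bar v}$, with one cycle for each point $w\in V$ above $v$, whose length is the residue degree of $w$. The Euler factor at $v$ is thus $\prod_w(1-N(w)^{-s})^{-1}$, and $L_U(\ZZ_V,s)=\zeta_V(s)$. By \eqref{chi_basic} and \eqref{cnf}, both functions vanish on $\ZZ_V$. By Theorem \ref{thmA} they vanish identically. With Proposition \ref{comparison}, this gives $r_U(F)=E_U(F)$ and $|L^*_U(F,0)|=\chi_U(F)$.

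\medskip\noindent\textbf{The sign.}
The quotient $\Lambda(\rho,s)/L_U(F,s)$ is a finite product of exponentials, Gamma factors, and terms $\det(1-N(v)^{-s}\varphi)^{\pm1}$ with $\varphi$ a real matrix of finite order. All of these are positive for real $s>0$. The Euler product shows in the same way that $\Lambda(\rho,s)>0$ for $s>1$. At $s=1$ the function $\Lambda(\rho,s)$ has order $-m$, where $m=\rank F(K)$, so it has sign $(-1)^m$ just to the left of $1$. Since $\Lambda(\rho,s)=\Lambda(\rho,1-s)$, it has the same sign just to the right of $0$. So does $L_U(F,s)$, and this is the sign of $L^*_U(F,0)$.
\end{proof}

\begin{rmk}
Without the theorem of Fröhlich and Queyrut, the last paragraph shows that the sign is $\varepsilon(\rho)(-1)^m$. Theorem \ref{thmC} therefore implies that $\varepsilon(\rho)=1$ for every $\rho$ realizable over $\QQ$, and any proof has to account for this. In \cite{Mor21} the sign is carried through the dévissage. This proves the signed formula for the direct sum $F^n$, with $n$ coming from Artin induction, and decides the sign for $F$ only when $n$ is odd.

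One cannot always take $n$ odd. The group $Q_8\times\ZZ/3$ has two faithful irreducible complex representations, of dimension $2$, and their sum is realizable over $\QQ$. No non-trivial subgroup fixes a non-zero vector in them. Each of them thus has even multiplicity in every permutation representation.
\end{rmk}

\appendix
\section{Root numbers of real representations}

For completeness, we recall why the theorem of Fröhlich and Queyrut holds over any global field. Nothing here is new; see \cite{FQ73}, \cite{Del76} and \cite[\S3]{Tat77}.

\begin{thm}
If $\rho$ is a real representation of $G_K$ with finite image, then $\varepsilon(\rho)=1$.
\end{thm}

\begin{proof}
The root number is multiplicative in direct sums and invariant under induction. By Serre's induction theorem \cite{Ser71}, a real representation of a finite group is a $\ZZ$-linear combination of representations induced from real representations of dimension at most $2$. So we may assume $\dim\rho\leq2$. We have $\varepsilon(1)=1$, a quadratic character has the form $\ind(1)-1$, and $\varepsilon(\psi)\varepsilon(\bar\psi)=1$ for every character $\psi$. This leaves the case where $\rho$ takes values in $O(2)$ but not in $SO(2)$.

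Then $\rho\otimes\CC$ is induced from an idele class character $\psi$ of the quadratic extension $L/K$ cut out by $\det\rho$. The determinant of $\ind\psi$ is the product of the character of $L/K$ and the restriction of $\psi$ to $\mathbb A_K^\times$. So this restriction is trivial.

Choose a non-trivial character of $\mathbb A_K/K$ and a $K$-linear form $L\to K$ with kernel $K$. Their composite is a character of $\mathbb A_L/L$, which we use to define Fourier transforms. Fix a place $v$ of $K$, with completion $k$, and put $B=L\otimes_Kk$. For a Schwartz-Bruhat function $f$ on $B$, consider the absolutely convergent integral
\[
Z(f,\psi)=\int_{B^\times}f(x)\psi(x)|x|_B^{1/2}\,d^\times x.
\]
The local $L$-factors of $\psi$ and $\psi^{-1}$ above $v$ agree, both being that of $\rho$. Tate's local functional equation \cite[\S1]{Tat77} at $s=1/2$ therefore reads $Z(\hat f,\psi^{-1})=\varepsilon_vZ(f,\psi)$, where $\prod_v\varepsilon_v=\varepsilon(\rho)$.

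The line $k\subset B$ is its own annihilator. The Poisson formula for $y\mapsto f(xy)$ gives
\[
|x|_B^{-1/2}\int_k\hat f(tx^{-1})\,dt=c_v\,|x|_B^{1/2}\int_kf(tx)\,dt,
\]
with $c_v>0$ independent of $f$ and of $x\in B^\times$. Multiply by $\psi(x)$ and integrate over $B^\times/k^\times$. Since $\psi$ is trivial on $k^\times$ and $dt=|t|_B^{1/2}d^\times t$, we obtain $Z(\hat f,\psi^{-1})=c_vZ(f,\psi)$. Hence every $\varepsilon_v$ is positive. As $\varepsilon(\rho)^2=1$, the theorem follows.
\end{proof}

\end{document}
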